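\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\h{\mathfrak h}
\def\M{\mathcal M}
\def\cP{\mathcal P}
\def\cO{\mathcal O}
\def\cZ{\mathcal Z}
\def\K{\mathsf K}
\def\ep{\varepsilon}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Kum{\operatorname{Kum}}

\begin{document}

\title{Self-duality of the quantum double elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any number of particles we construct a formal wave function $\Psi(\lambda,x;p,\omega)$ depending on two elliptic nomes, and we prove that $\Psi(\lambda,x;p,\omega)=\Psi(x,\lambda;\omega,p)$. For $\omega=0$ it is an eigenfunction of the elliptic Ruijsenaars operators. For $p=\omega=0$ it is the self-dual eigenfunction of the Macdonald operators. As a corollary we obtain explicit commuting difference operators that are their own bispectral duals. This solves the quantum self-duality problem for the double elliptic system at the level of formal series. The proof lifts the Fourier--Mukai transform on an abelian surface to all orders in Planck's constant.
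\end{abstract}

\maketitle

\section{Introduction}

The eigenfunctions of the Macdonald operators treat the coordinate and the spectral parameter alike. For integral coupling this is the identity $\psi(\lambda,x)=\psi(x,\lambda)$ for the Baker--Akhiezer function \cite{C}, which underlies the Cherednik identities of Chalykh and Etingof \cite{CE}. For arbitrary coupling it is the self-duality of the basic Harish-Chandra series \cite{vMS,NS}. In type $A$ the Macdonald operators have an elliptic deformation \cite{R} with a nome $p$. There the symmetry is lost, because the coordinates lie on an elliptic curve and the momenta do not.

In 1999 it was proposed that a second nome $\omega$ should restore the symmetry \cite{BMMM,FGNR}. The resulting \emph{double elliptic} system would be self-dual and would contain all the Calogero--Moser--Ruijsenaars systems of type $A$ as limits. It was found in \cite{BMMM} for two classical particles. Koroteev and Shakirov \cite{KS} later wrote down quantum operators with two nomes, but these are not self-dual. In their review \cite{MM}, Mironov and Morozov state the quantum problem as follows: find a wave function that is unchanged by the duality, together with its Hamiltonians. They list both as unknown, as well as the operators dual to the elliptic Ruijsenaars operators.

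Our main result (Theorem \ref{main}) solves this problem for any number $N$ of particles. Up to normalization, the wave function is the sum
\[
\sum_{n\in\Z^N}c_1(n_1)\cdots c_N(n_N)\,\varphi_\lambda(s+\hbar n).
\]
Here $\varphi_\lambda$ is an eigenfunction of the transposed Koroteev--Shakirov operators, and $c_j$ solves a Baxter equation in one variable on the lattice $s_j+\hbar\Z$. The coefficients of that equation are theta functions with zeros $x_1,\dots,x_N$. Nothing in the formula suggests a symmetry, but we prove that
\[
\Psi(\lambda,x;p,\omega)=\Psi(x,\lambda;\omega,p).
\]
The self-dual Hamiltonians are then obtained by an explicit conjugation (Corollary \ref{ham}). The function $\Psi$ is a formal series, and we do not prove that it converges at finite $\hbar$.

The proof follows the pattern of the proof of the Cherednik identity in \cite{CE}: we write a function as an integral and identify it by its analytic properties. In our case the integral is a WKB function on a compact symplectic manifold with two Lagrangian fibrations. Its monodromy along the fibres is given by the quantum periods of two spectral curves, which lie on dual abelian surfaces. We show that this monodromy determines the function up to normalization. The Fourier--Mukai transform exchanges the two curves, and the self-duality follows.

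Several ingredients come from earlier work. The spectral curve is that of \cite{BH}, and a determinant formula like \eqref{det} appears in \cite{GZ}. The classical geometry is due to Mukai, Yoshioka and Gulbrandsen \cite{Mu1,Mu2,Y,G}. Products of solutions of a quantum curve are the separated eigenfunctions of \cite{ER}. That the self-dual functions should be conjugate to the Koroteev--Shakirov eigenfunctions was suggested, on the basis of the case $p=0$, in \cite{MMZ,MM}. The duality conjectured by Shiraishi \cite{Sh} is a different one, since it concerns a non-stationary problem.

We also need the commutativity of the Koroteev--Shakirov operators, conjectured in \cite{KS}. Degenerate classical cases are treated in \cite{Z}, and the bibliography of \cite{CFC} lists a note by Roubtsov on the quantum case, which we have not seen. We claim no priority for this statement. We include a short proof, which uses the obstruction class of \cite{GvS}.

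The paper is organized as follows. Section 2 introduces the operators. Section 3 defines $\Psi$ and states the results. Section 4 describes the spectral curves and the phase space. Section 5 proves the commutativity, and Section 6 proves the self-duality.

\section{Double elliptic operators}

\subsection{Notations}
Fix $N\ge2$. Put $e(z)=\exp(2\pi iz)$ and
\[
p=e(\tau),\qquad \omega=e(\sigma),\qquad t=e(m),\qquad q=e(\hbar),\qquad \F=\mathbb Q(q^{1/2},t^{1/2}).
\]
Let $\h=\{x\in\C^N:\sum x_j=0\}$. Let $Q\subset P\subset\h$ be the root and weight lattices of type $A_{N-1}$, with simple roots $\alpha_i$, Weyl vector $\rho$ and fundamental weights $\varpi_a$ ($a\in\Z/N$, $\varpi_0=0$). Functions on $\h$ are extended to $\C^N$ as constants along $\mathbf 1=(1,\dots,1)$. We write
\[
\ep=\hbar/2\pi i,\qquad y=\ep\,\partial/\partial z,\qquad T^\nu=e(\nu\cdot y),
\]
so that $T^\nu f(z)=f(z+\hbar\nu)$. Transposition $D\mapsto D^t$ is the anti-automorphism that fixes $z$ and sends $y$ to $-y$. We use the theta functions
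\begin{gather*}
\vartheta(z)=\sum_{k\in\Z+1/2}(-1)^{k+1/2}p^{k^2/2}e(kz),\qquad \vartheta_3(z)=\sum_{k\in\Z}p^{k^2/2}e(kz),\\
V(z)=\prod_{i<j}\vartheta(z_i-z_j),\qquad E_a(\lambda|\sigma)=\sum_{\nu\in\varpi_a+Q}\omega^{\nu^2/2}e(-\nu\cdot\lambda).
\end{gather*}
Our series are expanded in the variables
\begin{align*}
u_i(x)&=e(\alpha_i\cdot x)\quad(0<i<N),& u_0(x)&=p\,e(x_N-x_1),\\
v_i(\lambda)&=e(\alpha_i\cdot\lambda)\quad(0<i<N),& v_0(\lambda)&=\omega\,e(\lambda_N-\lambda_1).
\end{align*}
Thus $p=\prod u_i$ and $\omega=\prod v_i$. Up to a constant, $V(x)$ is $e(-\rho\cdot x)$ times a power series in $u$ with constant term $1$. Likewise $E_a$ is $\omega^{\varpi_a^2/2}e(-\varpi_a\cdot\lambda)$ times such a series in $v$.

\subsection{The Koroteev--Shakirov operators}
For $a\in\Z/N$ put
\begin{equation}\label{O}
O_a=\sum_{\nu\in\varpi_a+Q}\omega^{\nu^2/2}\,V(z+m\nu)\,T^\nu,\qquad H_a=O_0^{-1}O_a .
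\end{equation}
These are the operators of \cite{KS} with the centre of mass removed. Each $\omega^{-\varpi_a^2/2}H_a$ is a power series in $\omega$ whose coefficients are difference operators, and at $\omega=0$ it is an elliptic Ruijsenaars operator. We also have
\begin{equation}\label{lead}
H_a=\omega^{\varpi_a^2/2}e\big(\varpi_a\cdot(y-m\rho)\big)(1+\cdots),
\end{equation}
where the dots are a power series over $\F$ in $u(z)$ and $v(-y)$ without constant term.

\begin{prop}\label{comm}
The operators $H_a$ commute.
\end{prop}

The proof is given in Section \ref{scomm}.

\section{The self-dual wave function}

\subsection{Two auxiliary series}

\begin{lemma}\label{phi}
For $\lambda\in\h$ there is a series
\[
\varphi_\lambda(z)=e(\mu\cdot z/\hbar)\,(1+\cdots)\qquad\text{with}\qquad H_a^t\varphi_\lambda=\frac{E_a(\lambda|\sigma)}{E_0(\lambda|\sigma)}\,\varphi_\lambda .
\]
Here the dots lie in $\F[[u(z),v(\lambda)]]$, and $\mu\in\h$ is such that $2\pi i(\mu-\lambda+m\rho)$ has entries in $\F[[p,v(\lambda)]]$. Neither series has a constant term. The function $\varphi_\lambda$ is unique up to a factor independent of $z$.
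\end{lemma}

\begin{proof}
Suppose the $H_a^t$ have been conjugated so that, in degrees below $d$, they involve $u$ only through $p$. Consider a monomial of degree $d$ whose dependence on $z$ is $e(\beta\cdot z)$, $\beta\ne0$. By commutativity and \eqref{lead}, its coefficients in the various $H_a^t$ are proportional to the numbers $q^{-\varpi_a\cdot\beta}-1$. These do not all vanish, so a further conjugation removes the monomial. In the limit $H_a^t=g\,h_a(y)\,g^{-1}$. We solve $h_a(\mu)=E_a/E_0$ for $\mu$ by the implicit function theorem and apply $g$ to $e(\mu\cdot z/\hbar)$. Uniqueness follows from the same normal form.
\end{proof}

For $x\in\h$ put $\theta_x(z)=\prod_j\vartheta(z-x_j)$ and consider the operator in one variable
\begin{equation}\label{Lx}
\sum_{k\in\Z}\omega^{k^2/2}\,\theta_x(z+km)\,T^k .
\end{equation}
We look for solutions supported on a lattice $s_j+\hbar\Z$ near $x_j$.

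\begin{lemma}\label{bax}
For each $j$ there are unique $s_j$ and $c_j(n)$, $n\in\Z$, with $c_j(0)=1$, $c_j(n)\in\omega^{|n|/2}\F[[u(x),\omega]]$ and $2\pi i(s_j-x_j)\in\omega\F[[u(x),\omega]]$, such that
\begin{equation}\label{baxter}
\sum_{k\in\Z}\omega^{k^2/2}\,\theta_x(s_j+n\hbar+km)\,c_j(n+k)=0\qquad(n\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
After division by a monomial, $\theta_x(x_j+n\hbar)$ is an invertible series in $u$ for $n\neq0$, and $\theta_x$ has a simple zero at $x_j$. So, by iteration in $\omega^{1/2}$, the equations with $n\ne0$ determine the $c_j(n)$ and the equation with $n=0$ determines $s_j$.
\end{proof}

\subsection{Normalized wave function}
Introduce an auxiliary variable $\kappa$ and put
\begin{equation}\label{K}
K=\sum_{n\in\Z^N}\ \prod_{j=1}^Nc_j(n_j)\,e\big(\kappa(s_j+n_j\hbar)/\hbar\big)\cdot\varphi_\lambda(s+\hbar n).
\end{equation}
Let $v_+=\omega^{1/2}e(-\lambda_1-\kappa)$ and $v_-=\omega^{1/2}e(\lambda_N+\kappa)$, so that $v_0=v_+v_-$. Each $\omega^{1/2}e(\pm(\lambda_j+\kappa))$ is a monomial of positive degree in $v_\pm,v_1,\dots,v_{N-1}$. Hence
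\[
K=e\big((\mu+\kappa\mathbf1)\cdot s/\hbar\big)\,k,\qquad k\in\F[[u,v_\pm,v_1,\dots,v_{N-1}]],\quad k(0)=1 .
\]
We now discard the factors of $K$ that depend on only one group of variables. Obtain $\bar x$ from $s$, and $\bar\lambda$ from $\mu$, by deleting the terms of $s-x$ and $\mu-\lambda$ that are independent of $x$ and $\lambda$. Call a monomial \emph{mixed} if it depends both on $x$ and on $(\lambda,\kappa)$.

\begin{definition}
The \textbf{double elliptic wave function} is
\[
\Psi(\lambda,x;p,\omega)=e\big((\bar\lambda+\kappa\mathbf 1)\cdot\bar x/\hbar\big)\exp\big(\text{the mixed part of }\log k\big).
\]
\end{definition}

Thus $K=f(\lambda,\kappa)\,g(x)\,\Psi$ for certain factors $f$ and $g$.

\begin{theorem}\label{main}
For every $N\ge2$ we have $\bar x\in\h$, and $\Psi$ does not depend on $\kappa$. Moreover, $\bar\lambda(\lambda;p,\omega)=\bar x(\lambda;\omega,p)$ and
\begin{equation}\label{dual}
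\Psi(\lambda,x;p,\omega)=\Psi(x,\lambda;\omega,p).
\end{equation}
\end{theorem}

\subsection{Self-dual Hamiltonians}
We may use $s$, or equivalently $\bar x$, as the coordinate in place of $x$. Set $\kappa=0$ and put
\[
\mathcal B=\sum_{n\in\Z^N}c_1(n_1)\cdots c_N(n_N)\,T_s^n,\qquad
D_a(x;p,\omega)=g^{-1}\,\mathcal B\,H_a^t\,\mathcal B^{-1}g .
\]
Since $\mathcal B=1+O(\omega^{1/2})$, each order of $D_a$ in $\omega$ is a finite difference operator. By \eqref{K} we have $K=\mathcal B\varphi_\lambda$, so Theorem \ref{main} has the following consequence.

\begin{cor}\label{ham}
The operators $D_a$ commute, and
\[
D_a(x;p,\omega)\,\Psi=\frac{E_a(\lambda|\sigma)}{E_0(\lambda|\sigma)}\,\Psi,\qquad
D_a(\lambda;\omega,p)\,\Psi=\frac{E_a(x|\tau)}{E_0(x|\tau)}\,\Psi .
\]
\end{cor}

This is quantum self-duality in the sense of \cite[Section 2]{MM}.

\begin{remark}
At $t=1$ the $D_a$ are the elliptic functions $E_a/E_0$ of the momenta. At $\omega=0$ we have $\mathcal B=1$, and $\Psi$ is, up to a gauge factor, the asymptotically free eigenfunction of the elliptic Ruijsenaars operators \cite{LNS}. The $D_a(\lambda;0,p)$ are then the dual operators asked for in \cite{MM}. At $p=\omega=0$ and $t\in q^{-\mathbb N}$, the function $\Psi$ is proportional to $\psi(\lambda,x)/\Delta(\lambda)\Delta(x)$ in the notation of \cite{CE}, after rescaling the variables by $\hbar$.
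\end{remark}

\begin{example}
For $N=2$ the terms of $\log k$ that are linear in $u$ and in $v_0,v_1$ are
\[
\frac{(1-t)(1-q/t)}{1-q}\Big(q^{-1}(u_0v_1+u_1v_0)-q\,(u_0v_0+u_1v_1)\Big).
\]
The coefficient of $u_0v_1$ comes from $\varphi_\lambda$ alone. That of $u_1v_0$ is the sum of a term from $\varphi_\lambda$ and a term from \eqref{baxter}.
\end{example}

\section{Spectral curves and the phase space}

From now on $\tau,\sigma,m$ are complex numbers with $\operatorname{Im}\tau>0$ and $\operatorname{Im}\tau\operatorname{Im}\sigma>N(\operatorname{Im}m)^2$, so that all theta series below converge. The parameter $\hbar$ is formal. An identity over $\F$ follows from its expansion in $\hbar$. The superscript $\vee$ marks objects with $\tau$ and $\sigma$ interchanged.

\subsection{WKB functions}
A \emph{symbol} is a series $\sum_{k\ge0}\ep^ka_k(z,y)$ with holomorphic coefficients. Symbols multiply as normally ordered operators and are invertible where $a_0\ne0$. A \emph{WKB function} is $e^{S(z)/\ep}a(z;\ep)$, with $S$ holomorphic and $a$ an invertible series in $\ep$. Symbols defined near the graph $y=dS$ act on it. We use two standard facts; see \cite{Sj,KSch}.

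(W1) Suppose that $n$ commuting symbols in $n$ variables have leading terms that cut out a graph over $z$ transversally. Then they annihilate a WKB function, which depends holomorphically on any parameters and is unique up to a factor depending on the parameters. For $n=1$ the symbol factors uniquely as $R\cdot(y-\eta(z;\ep))$ with $R$ invertible.

(W2) The sign $\int$ denotes the stationary phase expansion at a nondegenerate critical point, up to a constant factor. It produces WKB functions and obeys integration by parts and Fubini's rule. In particular, the Fourier transform and the Gaussian operators $\exp(B(y)/\ep)$, with $B$ quadratic, act on WKB functions in general position and induce linear changes of variables on symbols.

We also use the translations $U_{(a,b)}f(z)=e(bz/\hbar)f(z-a)$. The pairing $\int\varphi\chi$ is unchanged if one of these operators is applied to $\chi$ and its inverse transpose to $\varphi$.

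\subsection{Quantum curves}
For $i\in\Z/N$ and $X\in\PP=\PP^{N-1}$ put
\[
\Theta_i=\sum_{l\equiv i}\sum_{k\in\Z}p^{l^2/2N}\omega^{k^2/2}t^{lk}e(lz)e(ky),\qquad L_X=\sum_iX_i\Theta_i .
\]
If $X_i=E_i(x|\tau)$, then $L_X=\sum_k\omega^{k^2/2}\prod_j\vartheta_3(z-x_j+km)\,T^k$. Up to a left factor, this is \eqref{Lx} translated by $(\frac{1+\tau}2,\frac{Nm}2)$. Consider the lattices
\begin{align*}
\Gamma_\hbar&=\big\langle(1,0),(0,1),(\tau,Nm),(m-\hbar,\sigma)\big\rangle,\\
\Gamma^+_\hbar&=\big\langle(1/N,0),(0,1),(\tau/N,m),(m-\hbar,\sigma)\big\rangle.
\end{align*}
Shifting the summation indices gives the following rules, where $\eta\in P$ has class $[\eta]\in\Z/N$ and the constants in $\propto$ do not depend on $i$ or $a$:
\begin{equation}\label{per}
\begin{aligned}
&\Theta_i(z+\tfrac1N,y)=e(\tfrac iN)\Theta_i,&& O_a(z+\eta,y)\propto O_a,\\
&\Theta_i(z,y+1)=\Theta_i,&& O_a(z,y+\eta)=e(\eta\cdot\varpi_a)O_a,\\
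&\Theta_i(z+\tfrac\tau N,y+m)\propto e(-z)\Theta_{i+1},&& O_a(z+\tau\eta,y+Nm\eta)\propto e(-N\eta\cdot z)O_a,\\
&\Theta_i(z+m-\hbar,y+\sigma)\propto T^{-1}\Theta_i,&& O_a(z+(m-\hbar)\eta,y+\sigma\eta)\propto T^{-\eta}O_{a+[\eta]}.
\end{aligned}
\end{equation}
So $\Gamma_\hbar$ preserves the equation $L_X\chi=0$, and $\Gamma_\hbar^+$ changes $X$ by a projective transformation. The $H_a$ are invariant under $Q\otimes\Gamma_\hbar$, and $P\otimes\Gamma_\hbar$ transforms them projectively.

For $N$ particles put $c=(N-1)/2$ and define the centre of mass by
\[
\hat z=\sum z_j+c(1+\tau),\qquad \hat y=\frac1N\sum y_j+cm .
\]
Let $\hat\Theta_a$ be the image of $\Theta_a^\vee$ under the anti-automorphism $z\mapsto\hat y$, $y\mapsto\hat z$, and put $\hat L_E=\sum E_a\hat\Theta_a$ for $E\in\PP$. The classical identity
\[
\det\Big(\sum_{l\equiv i}p^{l^2/2N}e(lz_j)\Big)\propto e\Big(c\sum z_j\Big)\vartheta_3(\hat z)V(z)
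\]
gives
\begin{equation}\label{det}
\det\big(\Theta_i(z_j,y_j)\big)\propto e\Big(c\sum z_j\Big)\sum_aO_a\,\hat\Theta_a(\hat z,\hat y).
\end{equation}
Indeed, expand each column in powers $T_j^{n_j}$, and split $n\in\Z^N$ into its components in $\h$ and along $\mathbf 1$.

\subsection{The Fourier--Mukai transform}
Put $\hbar=0$ and $A=\C^2/\Gamma_0$. The $\Theta_i$ form a basis of sections of a line bundle $L$ of type $(1,N)$ on $A$. The curves $C_X=\{L_X=0\}$ have arithmetic genus $N+1$, and $\Gamma_0^+/\Gamma_0$ is the group $K(L)$ of translations preserving $L$. The map $(z,y)\mapsto(\hat z,\hat y)=(Nz,y)$ identifies $\hat A=\Pic^0A=\C^2/\Gamma_0^+$ with a torus on which the $\hat\Theta_a$ are sections of a dual polarization $\hat L$. We write $\hat C_E=\{\hat L_E=0\}$. Interchanging $\hat z$ and $\hat y$ identifies $(\hat A,\hat L)$ with $(A^\vee,L^\vee)$. The map $-1$ acts on both linear systems by $\iota:X_i\mapsto X_{-i}$.

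We assume that $(\tau,\sigma,m)$ is very general, so that $L$ generates the N\'eron--Severi group. Then all curves in the class of $L$ or $\hat L$ are integral. Let $M$ be the moduli space of torsion-free sheaves $F$ of rank one with $\chi(F)=0$ on curves in the class of $L$. It is a smooth projective symplectic variety of dimension $2N+2$ \cite{Mu2}. Let $\Phi$ be the Fourier--Mukai functor \cite{Mu1}. The next lemma is of the kind proved in \cite{Y}.

\begin{lemma}\label{wit}
For every $F\in M$ we have $H^0(F\otimes\cP)=0$ for general $\cP\in\hat A$.
\end{lemma}

\begin{proof}
Otherwise $\Phi^0F$ and $\Phi^1F$ have the same positive rank. Their first Chern classes are $d_0c_1(\hat L)$ and $d_1c_1(\hat L)$, with $d_1-d_0=1$. Twisting $F$ by many smooth points $w$ of its support shows that $\Phi^0F$ is a reflexive subsheaf, and $\Phi^1F$ a quotient, of a direct sum of line bundles $\Phi\cO_w$. This sum is polystable of slope $0$. So $d_0\le0\le d_1$, and one of $d_0,d_1$ vanishes.

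If $d_0=0$, then $\Phi^0F$ is a direct summand, and for some $w$ we get $\Hom(\cO_w,F)=\Hom(\Phi\cO_w,\Phi^0F)\ne0$. This contradicts the purity of $F$. If $d_1=0$, then for some $w$ we get $\operatorname{Ext}^{-1}(F,\cO_w)=\Hom(\Phi^1F,\Phi\cO_w)\neq0$, which is impossible.
\end{proof}

Hence $F\mapsto\hat F=\Phi^1F$ is an isomorphism $M\to M^\vee$, and $\hat F$ is supported on the curve $\hat C(F)=\{\cP:H^0(F\otimes\cP)\ne0\}$. Our phase space is
\[
\M=\{F\in M:\ \operatorname{supp}F=C_X,\ \hat C(F)=\hat C_E\text{ for some }X,E\in\PP\},
\]
with its two maps $f_X,f_E:\M\to\PP$. The Fourier--Mukai transform identifies $\M$ with $\M^\vee$ and exchanges the two maps, up to $\iota$. The group $G=K(L)\times K(\hat L)$ acts on $\M$ by translation and twisting. The fibre of $f_X$ over $X$, modulo $K(\hat L)$, is the compactified Jacobian of $C_X$ modulo $\hat A$.

\begin{lemma}\label{geom}
The variety $\M$ is a projective manifold with $h^{1,0}=0$ and $h^{2,0}=1$. The map $(f_X,f_E):\M\to\PP\times\PP$ is finite of degree $N!$.
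\end{lemma}

\begin{proof}
The variety $\M$ is a fibre of the Albanese map of $M$. For $N\ge3$ it is irreducible symplectic by \cite{Y}; see also \cite[Section 2]{G}. For $N=2$ it is a surface with trivial canonical bundle, fibred over $\PP^1$ in connected curves of genus one, so it is a K3 surface.

The preimage under $f_E$ of the hyperplane of curves through a general point $\cP$ is a translate of the theta divisor. This divisor is ample on every compactified Jacobian \cite{So}, which proves finiteness. A general fibre of $f_X$ is a translate of the abelian subvariety of $\Pic^0C_X$ complementary to $\hat A$. Its polarization has type $(1,\dots,1,N)$ \cite[Corollary 12.1.5]{BL}, so the degree is $(N-1)!\,N$.
\end{proof}

\subsection{Particles on the curve}
Let $\cZ$ be the set of tuples $\big(X;(z_j,y_j)_{j=1}^N\big)$ whose $N$ points of $\C^2$ project to distinct smooth points of $C=C_X$. Write $Z$ for the resulting divisor on $C$. Since $L|_C=K_C$, there is an exact sequence
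\begin{equation}\label{seq}
0\to\cO_A\to I_Z\otimes L\to K_C(-Z)\to0 .
\end{equation}
So $\hat C(K_C(-Z))$ consists of the translations that move $Z$ onto a curve of $|L|$. By \eqref{det}, this is $\hat C_E-\cP$, where $E_a=O_a(z,y)$ and $\cP=(\hat z,\hat y)\in\hat C_E$. We obtain a point
\[
F=K_C(-Z)\otimes\cP^{-1}\in\M\qquad\text{with}\qquad f_X(F)=X,\quad f_E(F)=E .
\]
If $\cP$ is a smooth point of $\hat C_E$, then $h^0(F\otimes\cP)=1$. In that case the map $\cZ\to\{(F,\cP):\cP\in\hat C(F)\}$ is a local isomorphism.

Call $F$ \emph{regular} if it arises in this way with $\cP$ smooth, and $\hat F$ is a line bundle on its support. At such a point $f_X$ and $f_E$ are submersions.

\begin{lemma}\label{reg}
The points of $\M$ that are not regular have codimension at least two.
\end{lemma}

\begin{proof}
The compactified Jacobian of an integral planar curve is irreducible \cite{AIK}. So the sheaves for which $F$ or $\hat F$ is not a line bundle have codimension at least two. The theta divisor of $C$ in $\Pic^NC$ is irreducible, and its general point is $K_C(-Z)$ with $Z$ reduced and in the smooth locus. So the remaining bad points form a proper subset of each fibre of $f_X$.

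It remains to exclude a divisor of them in $\Pic^NC$ with $C$ smooth. Such a divisor would be invariant under $\hat A$, and it would meet the theta divisor along the irreducible locus of non-reduced $Z$. At a general point of that locus, its conormal vector would be a nonzero holomorphic differential on $C$ that annihilates $\operatorname{Lie}\hat A$ and vanishes at $N-1$ general points. But the differentials annihilating $\operatorname{Lie}\hat A$ form a space of dimension $N-1$.
\end{proof}

\section{Commutativity}\label{scomm}

Here we prove Proposition \ref{comm}. We may assume that $N\ge3$, that $p$ and $\omega$ are small, and that the parameters are very general. Suppose that $[H_a,H_b]=\ep^kc_{ab}+O(\ep^{k+1})$, with some $c_{ab}\ne0$.

Let $\Kum$ be the generalized Kummer variety of subschemes of $A$ of length $N$ with sum $0$. By \eqref{det}, the $O_a$ define sections of a line bundle on $\Kum$. At a common zero $Z$, every translate of $Z$ would lie on a curve of $|L|$. By \eqref{seq} this contradicts Lemma \ref{wit}. So we get a morphism $f:\Kum\to\PP$, which is the fibration of \cite{G}. It is surjective by \eqref{lead}, so its fibres are Lagrangian by Matsushita's theorem \cite{Ma}. Hence $k\ge2$.

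By \eqref{per}, each $c_{ab}$ is a meromorphic function on $\Kum$. It can have poles only on $\{O_0=0\}$ and on the divisor of non-reduced subschemes. We first exclude the latter.

Let $S(z)$ be a germ at a general point of $z_1=z_2$ that is symmetric in $z_1,z_2$. The graphs of such $dS$ meet the non-reduced divisor transversally and pass through its general points. The $O_a$ map $e^{S/\ep}\cO^{\rm sym}[[\ep]]$ to $(z_1-z_2)e^{S/\ep}\cO^{\rm sym}[[\ep]]$. The operator $O_0$ does so bijectively for general $S$, because $O_0=V+O(\omega)$. So the $H_a$ preserve the first space, and $c_{ab}(z,dS)$ is holomorphic. This excludes a pole. Since the fibres of $f$ are compact, $c_{ab}$ is locally constant on them.

Now take an open set $U\subset\h/Q$ on which $\operatorname{Im}z$ lies in a small ball and $u(z)$ is small. By \eqref{lead}, for $v(\lambda)$ small the level set $H_a=h_a:=E_a(\lambda|\sigma)/E_0(\lambda|\sigma)$ contains a graph $y=dS$ over $U$. On this graph the Hamiltonian fields $\xi_a$ commute, and after rescaling they are close to constant independent fields. Let $\theta^a$ be the dual closed one-forms.

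Start from $\chi=e^{S/\ep}$ and $j=1$. Suppose that $(H_a-h_a)\chi=(\ep^jg_a+O(\ep^{j+1}))\chi$, with $g_a$ single-valued on $U$. Then
\[
[H_a,H_b]\chi=\big(\ep^{j+1}(\xi_ag_b-\xi_bg_a)+O(\ep^{j+2})\big)\chi .
\]
If $j<k-1$, the form $g=\sum g_a\theta^a$ is closed, and multiplying $\chi$ by $\exp(-\ep^{j-1}\int g)$ raises $j$. When $j=k-1$ we find $dg=\sum_{a<b}c_{ab}\,\theta^a\wedge\theta^b$. The periods of the forms $\theta^a\wedge\theta^b$ over the real two-tori in $U$ form an invertible matrix, and the $c_{ab}$ are constant. So all $c_{ab}$ vanish on an open set of level sets, which is a contradiction. \hfill$\Box$

\section{Self-duality}

\subsection{The WKB kernel}
Take a general point of $\cZ$. By (W1) we can choose the following WKB solutions:
\begin{itemize}
\item $\chi_j$, of $L_X\chi_j=0$ near $(z_j,y_j)$;
\item $\varphi$, of $H_a^t\varphi=(E_a/E_0)\varphi$ near the projection of $(z,-y)$ to $\h\times\h$;
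\item $\hat\chi$, of $\hat L_E\hat\chi=0$ near $(\hat z,\hat y)$.
\end{itemize}
Where $O_0$ vanishes we divide by another $O_b$ instead. Put $\chi=\prod\chi_j(z_j)$ and integrate over $\h$ at fixed $\hat z$:
\[
I(X,E,\hat z)=\int\varphi\,\chi .
\]
The determinant \eqref{det} annihilates $\chi$, since the matrix $((\Theta_i\chi_j)(z_j))$ has linearly dependent rows. Hence $\sum H_a\hat\Theta_a\chi=0$, and integration by parts gives $\hat L_EI=0$. Therefore
\begin{equation}\label{kern}
I=\K(X,E)\,\hat\chi(\hat z).
\end{equation}
The kernel $\K$ is defined up to factors depending only on $X$ or only on $E$. Where $(f_X,f_E)$ is \'etale we write $d=d_X+d_E$ and put
\[
\Omega=\ep\,d_Xd_E\log\K .
\]

\begin{lemma}\label{local}
The series $\Omega$ is a well-defined $G$-invariant two-form on a dense open subset of $\M$. Near any regular point we can normalize $\K$ so that
\begin{equation}\label{osc}
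\K=\int e^{S(X,E,\theta)/\ep}\,a(X,E,\theta;\ep)\,d\theta .
\end{equation}
Here $S$ and $a$ are holomorphic and $a$ is invertible. The equations $\partial_\theta S=0$ are independent and define a neighbourhood of the point in $\M$.
\end{lemma}

\begin{proof}
By \eqref{kern}, $\Omega$ is unchanged when $\cP$ moves along the irreducible curve $\hat C(F)$. Translate one particle by an element of $\Gamma_\hbar$, or all particles by the same element of $\Gamma^+_\hbar$. By \eqref{per}, this carries $\chi$ and $\varphi$ to solutions of the same kind, with $X$ and $E$ transformed projectively. It acts on $I$ by a translation in $(\hat z,\hat y)$, so it preserves $\Omega$. These translations account for the choice of the lifts to $\C^2$ and for the action of $G$.

Now take a point of $\cZ$ over a regular $F$. There the three systems of equations define smooth Lagrangians. For $\varphi$ this holds because $f_E$ is a submersion. Apply a general Gaussian operator that is a product of an operator on $\h$ and one in the centre of mass. By (W2) it does not change $\K$. It makes all three Lagrangians graphs, so that $\chi,\varphi,\hat\chi$ become holomorphic WKB functions at our point.

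Fix $\hat z$ and let $\theta$ be the coordinate on $\h$. Then $\K=\hat\chi^{-1}\int\varphi\chi$ has the form \eqref{osc}. The matrix $\partial_E\partial_\theta S$ is invertible, because $(\theta,E)$ are coordinates on $\h\times\h$. The critical manifold is the slice of $\cZ$ with fixed $\hat z$. It maps isomorphically to a neighbourhood of $F$, because $\hat z$ is a coordinate on $\hat C_E$ at $\cP$.
\end{proof}

In particular, the leading term $\Omega_0=d(\partial_ES\cdot dE)$ is holomorphic at regular points, so it extends to $\M$. Theorem \ref{main} will follow from the next statement.

\begin{prop}\label{key}
There is an isomorphism $\M\to\M^\vee$, with $X^\vee=E$ and with $E^\vee$ equal to $X$ or $\iota X$, under which $d_Xd_E\log\K^\vee=d_Xd_E\log\K$.
\end{prop}

Its proof occupies the next three subsections.

\subsection{Periods}
Let $\gamma$ be a loop on a smooth curve $C_X$. Lift it to $\C^2$, continue a WKB solution of $L_X$ along the lift, and translate back by the appropriate element of $\Gamma_\hbar$. The solution is multiplied by a factor $\exp(\Pi_\gamma(X)/\ep)$. The leading terms of the $d\Pi_\gamma$ are periods of nonzero holomorphic differentials on $C_X$, so they do not all vanish.

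The one-form $\ep\,d_X\log\K$ is defined up to a closed form in $X$. Its monodromy along a loop in $\Pic^NC_X/\hat A$ will be called a \emph{period of $\K$ along $f_X$}. Periods along $f_E$ are defined in the same way, using $\ep\,d_E\log\K$. By the Abel map, loops on $C_X$ generate the first homology of $\Pic^NC_X/\hat A$, and similarly for $\hat C_E$.

\begin{lemma}\label{periods}
{\rm(i)} The period of $\K$ along $f_X$ over a loop $\gamma\subset C_X$ is $\pm d\Pi_\gamma(X)$.

{\rm(ii)} The period of $\K$ along $f_E$ over a loop $\gamma\subset\hat C_E$ is $\pm d\Pi^\vee_\gamma(E)$.

In each case the sign is independent of $\gamma$.
\end{lemma}

\begin{proof}
(i) Move the first particle along $\gamma$ and keep the others fixed. After translating back, $\chi$ is multiplied by $\exp(\Pi_\gamma(X)/\ep)$. The normalizations of $\varphi$ and $\hat\chi$ depend only on $E$, so they do not affect $d_X\log\K$.

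(ii) Fix the relative position of the particles and move $\cP=(\hat z,\hat y)$ along $\gamma$. Then $E$ is fixed and $X$ varies. The transform of \eqref{seq} shows that $\hat F=\mathcal G(\cP)$ up to a twist from $\Pic^0\hat A$, where $\mathcal G$ is a fixed line bundle on $\hat C_E$. So this path represents the Abel image of $\gamma$.

At the end of the path all particles have been translated by the same element of $\Gamma_0^+$. The germ $\varphi$ has not changed. After translating back, $\chi$, and hence $I$, is multiplied by a function of $X$. By \eqref{kern}, the period is therefore $-d\hat\Pi_\gamma(E)$, where $\exp(\hat\Pi_\gamma/\ep)$ is the multiplier of $\hat\chi$.

It remains to show that $d\hat\Pi_\gamma=-d\Pi^\vee_\gamma$. Write $\hat L_E=R\cdot(\hat y-\eta)$ as in (W1). Then $\hat\chi=\exp(\int\eta/\ep)$, and $\tilde\chi=(R^t)^{-1}\hat\chi^{-1}$ solves the transposed equation. Translation multiplies $\hat L_E$ on the left by a translation operator independent of $E$. Hence it preserves $\eta$ and multiplies $R$ on the left by the same operator. It follows that $\tilde\chi$ returns, after a translation independent of $E$, with the inverse multiplier.

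By the definition of $\hat\Theta_a$, the Fourier transform turns $\hat L_E^t$ into $L_E^\vee$, and it takes translations to translations. A translation that preserves the equation $L^\vee_E\chi=0$ is determined by its value at $\hbar=0$, because the curve has no infinitesimal translation symmetry. So it lies in $\Gamma^\vee_\hbar$, and the claim follows.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{ratio}
Let $\K$ and $\K'$ be integrals of the form \eqref{osc}, with the same critical manifold $\Lambda\subset\M$. Suppose that $\K'/\K=\exp(\ep^kr+O(\ep^{k+1}))$ on the \'etale part of $\Lambda$, with $k\ge-1$. Then $r$ is holomorphic on $\Lambda$.
\end{lemma}

\begin{proof}
For $k=-1$, the function $r$ is the difference of the critical values of the two phases. Let $k\ge0$. Then both phases embed $\Lambda$ as the same Lagrangian germ in $T^*(\PP\times\PP)$.

If the leading term of an amplitude $b$ vanishes on $\Lambda$, then integration by parts replaces $b$ by an amplitude divisible by $\ep$. So $\int e^{S/\ep}b\,d\theta$ is either zero or $\ep^j(b_*+O(\ep))\K$, with $b_*\not\equiv0$ holomorphic on $\Lambda$. This applies to $D\K$ for any symbol $D$ in the variables $X,E$. Correcting $D$ order by order, we see that any function vanishing on $\Lambda$ is the leading term of a symbol $D$ with $D\K=0$.

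Let $\xi$ be the Hamiltonian field of this function. Then $D\K'=\ep^{k+1}(\xi r+O(\ep))\K'$. The previous observation, applied to $\K'$, shows that $\xi r$ is holomorphic. Such fields $\xi$ span $T\Lambda$, so $dr$ is holomorphic.
\end{proof}

\begin{lemma}\label{split}
Let $r$ be holomorphic near a regular point, with $d_Xd_Er=0$. Then $r$ is the sum of a holomorphic function of $X$ and a holomorphic function of $E$.
\end{lemma}

\begin{proof}
The meromorphic form $d_Xr$ is constant along the fibres of the submersion $f_X$, so it is pulled back from $\PP$. The same holds for $d_Er$ and $f_E$. Their sum is holomorphic, so they have the same polar divisor. By Lemma \ref{geom}, no divisor is vertical for both maps. So both forms are holomorphic.
\end{proof}

\begin{lemma}\label{rigid}
Let $\M^0\subset\M$ be a $G$-invariant Zariski open set of regular points whose complement has codimension at least two. Let $B$ be a $G$-invariant form that equals $d_Xd_Er$, with $r$ holomorphic, near each point of $\M^0$. Suppose that $d_Xr$ and $d_Er$ have zero periods along $f_X$ and $f_E$ respectively. Then $B=0$.
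\end{lemma}

\begin{proof}
By Lemma \ref{split}, the local forms $d_Xr$ are unique up to closed holomorphic forms in $X$. They can therefore be continued along any path in a fibre of $f_X$ in $\M^0/K(\hat L)$. These fibres are connected, being quotients by $\hat A$ of Zariski open subsets of $\Pic^NC_X$. The monodromy vanishes on general fibres. It then vanishes on all fibres, because $f_X$ is a submersion and loops can be moved to nearby fibres.

Using local sections of $f_X$, we obtain a covering of $f_X(\M^0)$ by open sets $U$ and meromorphic forms $\beta_U$ on $f_X^{-1}(U)\cap\M^0$. Each $\beta_U$ is locally of the form $d_Xr$, and each $\beta_U-\beta_{U'}$ is pulled back from $\PP$.

Let $J$ be a general fibre of $f_E$. On $J$ we have $d_Xr=dr$. So $\beta_U|_J$ is closed and holomorphic, and by Hartogs' theorem it extends to $J\cap f_X^{-1}(U)$. The map $f_X:J\to\PP$ is finite of degree $N!$, so the trace of $\beta_U|_J$ is a closed holomorphic form on $U$. The forms
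\[
\beta_U-\frac1{N!}\,f_X^*\operatorname{tr}(\beta_U|_J)
\]
agree on overlaps. They define a global form $\beta_X$ on $\M^0$, locally of the form $d_Xr$. In the same way we obtain $\beta_E$.

The sum $\beta_X+\beta_E$ is holomorphic on $\M^0$, so it vanishes by Lemma \ref{geom}. Since the two summands have different types, both vanish. Hence $B=d\beta_E=0$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Identify $\M$ with $\M^\vee$ by the Fourier--Mukai transform. The change of variables $(z,y)\mapsto(-z,-y)$ preserves our constructions and applies $\iota$ to both $X$ and $E$. So we can arrange that $X^\vee=E$. The same symmetry shows that replacing $X$ by $\iota X$ does not affect the quantum periods.

Apply Lemma \ref{periods} to both systems. It shows that the periods of $\K^\vee$ along $f_X$ are those of $\K$ times a sign $\delta_X$, and likewise along $f_E$ with a sign $\delta_E$.

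The involution $F\mapsto\mathcal Ext^1(F,\cO_A)$ of $\M$ fixes $X$ and acts by $-1$ on the homology of the fibres of $f_X$. It replaces $E$ by $\iota E$, and $\hat F$ by $(-1)^*\mathcal Ext^1(\hat F,\cO_{\hat A})$ \cite{Mu1}. Composing with it if necessary, and restoring $X^\vee=E$, we may assume that $\delta_X=1$. The leading terms of $\ep\,d_Xd_E\log\K$ and $\ep\,d_Xd_E\log\K^\vee$ are holomorphic two-forms on $\M$, so they are proportional. Their periods along both fibrations are nonzero. Hence they are equal, and $\delta_E=1$. Thus $\K$ and $\K^\vee$ have the same periods to all orders in $\ep$.

By Lemma \ref{reg}, we can choose $\M^0$ as in Lemma \ref{rigid} so that its points are regular for both systems. We claim that for every $k\ge-1$, near every point of $\M^0$, the integrals \eqref{osc} can be normalized so that
\[
\log(\K^\vee/\K)=\ep^kr+O(\ep^{k+1}).
\]
For $k=-1$ this is automatic. Assume it for some $k$. By Lemma \ref{ratio}, $r$ is holomorphic. The form $B=d_Xd_Er$ is a coefficient of $d_Xd_E\log(\K^\vee/\K)$. So it is global and $G$-invariant, and the periods in Lemma \ref{rigid} vanish. Hence $B=0$. By Lemma \ref{split}, the factor $\exp(\ep^kr)$ can be absorbed into the normalization of $\K$, and this preserves the form \eqref{osc}. The claim follows for $k+1$, and so does the proposition. \hfill$\Box$

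\subsection{Proof of Theorem \ref{main}}
Put $X_i=E_i(x|\tau)$ and $E_a=E_a(\lambda|\sigma)$, with $u(x)$, $v(\lambda)$ and $v_\pm$ small. Then $x$ and $\lambda$ are local coordinates on the two copies of $\PP$. We use \eqref{Lx} in place of $L_X$. This translates all particles by the same vector and does not affect $\Omega$.

\medskip
\noindent\emph{The series $K$ as a stationary phase integral.}
Consider
\[
\tilde\chi_j(y)=\sum_nc_j(n)\,e\big(-(s_j+n\hbar)y/\hbar\big).
\]
By \eqref{baxter}, it solves the Fourier transform of the equation \eqref{Lx}. Near $z=x_j$ the symbol of \eqref{Lx}, divided by a monomial, is holomorphic in the small variables $u(x)$ and $\omega^{1/2}e(\pm y)$. When these vanish it has a simple zero in $z$. So the logarithmic derivative of the WKB solution is, at each order in $\ep$, holomorphic in these variables on a fixed polydisc.

Integrate this derivative and exponentiate it as a series in the small variables. This gives a solution of \eqref{baxter} over $\C((\ep))$. By the uniqueness in Lemma \ref{bax}, it is the $\hbar$-expansion of $\tilde\chi_j$, up to a factor depending on $x$. In the same way, by \eqref{lead} and Lemma \ref{phi}, $\varphi_\lambda$ is a WKB solution $\varphi$ whose logarithmic derivative is holomorphic in $u(z)$ and $v(\lambda)$.

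Termwise Fourier inversion turns \eqref{K} into
\[
K=\iint\varphi_\lambda(z)\,e\Big(\kappa\sum z_j/\hbar\Big)\,e^{z\cdot y/\ep}\prod_j\tilde\chi_j(y_j)\,dz\,dy .
\]
The phase is a perturbation of a nondegenerate quadratic form by series in the small variables. So the termwise integral is the Taylor expansion in these variables of the stationary phase integral. The critical point is close to $z=x$, $y=-\lambda+m\rho-\kappa\mathbf1$.

Integrate first over $y$, then over $\h$, and then over the centre of mass. By \eqref{kern},
\begin{equation}\label{KK}
K=\K(X,E)\times\big(\text{a function of }\lambda,\kappa\big)\times\big(\text{a function of }x\big)
\end{equation}
on one sheet of $\M\to\PP\times\PP$, which we call the principal sheet.

\medskip
\noindent\emph{Matching the sheets.}
The functions $E_a(\lambda|\sigma)$ are symmetric in $\lambda$. So for each $w\in S_N$ the implicit function theorem gives a point of $\cZ$ over $(X,E)$ near $z=x$, $y=-w\lambda+m\rho-\kappa\mathbf1$. There the matrix of $\Omega_0$ in the coordinates $(x,\lambda)$ is close to that of $w$ on $\h$. These $N!$ points of $\M$ are therefore distinct, and by Lemma \ref{geom} they give all the sheets. The same description holds for $\M^\vee$.

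The isomorphism of Proposition \ref{key} preserves $\Omega_0$, and $\iota$ changes the sign of $x$. If $E^\vee=\iota X$, the identity of $\h$ would be equal to $-w$ for some $w\in S_N$. This happens only for $N=2$, where $\iota$ is trivial. So $E^\vee=X$, and the principal sheet goes to the principal sheet.

\medskip
\noindent\emph{Conclusion.}
By \eqref{KK} and Proposition \ref{key},
\[
\partial_\kappa\partial_x\log K=0,\qquad
\partial_\lambda\partial_x\log K(\lambda,x;p,\omega)=\partial_\lambda\partial_x\log K(x,\lambda;\omega,p).
\]
These identities hold to all orders in $\hbar$ for very general parameters, and by continuity for all parameters. Hence they hold as identities of formal series, and we may replace $K$ by $\Psi$ in them.

In the first identity, the terms independent of $\kappa$ give $\sum\bar x_j=0$. The other terms show that no mixed monomial of $\log k$ involves $\kappa$. So $\Psi$ is independent of $\kappa$.

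The left side of the second identity is $\ep^{-1}(\partial_\lambda\bar\lambda)^t(\partial_x\bar x)$ plus mixed monomials. Its terms independent of $x$ determine $\bar\lambda$, and its terms independent of $\lambda$ determine $\bar x$. The remaining terms then determine the mixed part of $\log k$. Comparing with the right side gives $\bar\lambda(\lambda;p,\omega)=\bar x(\lambda;\omega,p)$ and \eqref{dual}. \hfill$\Box$

\end{document}
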